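\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\cyc}{\Phi^{\mathrm{cyc}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Irreducibility of delta factors, uniformly in the period]{Irreducibility of polynomials defining parabolic parameters, uniformly in the period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
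The parabolic parameters of a family of polynomials are the roots of the delta factors $\Delta_{mk,m}$ of Morton and Vivaldi, where $m$ is the period of the cycle and $k$ is the order of its multiplier. We prove an irreducibility theorem in which $k$ may stay fixed while $m$ is unbounded. For almost every monic $g\in\Q[z]$ of degree at least $3$ and all $k$ in a set of density one, the delta factors of $g(z)+c$ are irreducible over $\Q$ for all periods beyond a bound independent of $k$. This applies to $z^3+az+c$ for every rational $a\notin\Z[1/6]$. For $z^2+c$, we prove that $\Delta_{mk,m}$ is irreducible whenever $m$ and $k$ are powers of $2$ and $k/m$ exceeds an absolute constant. Both results come from the arithmetic Hodge index theorem on dynatomic curves.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

We study the Galois conjugates of parabolic parameters whose cycles have large period.

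Let $g\in\Q[z]$ be monic of degree $d\ge2$, and put $f_c(z)=g(z)+c$. The \emph{dynatomic polynomial} $\Phi_m^*$ and the \emph{multiplier polynomial} $\delta_m$, which is monic in $x$, are given by
\[
\Phi_m^*(z,c)=\prod_{n\mid m}\bigl(f_c^{\circ n}(z)-z\bigr)^{\mu(m/n)},\qquad
\delta_m(x,c)^m=\Res_z\bigl(\Phi_m^*(z,c),\,x-(f_c^{\circ m})'(z)\bigr).
\]
For $k\ge2$, let $\cyc_k$ be the $k$-th cyclotomic polynomial. The \emph{delta factor}
\[
\Delta_{mk,m}(c)=\Res_x\bigl(\cyc_k(x),\delta_m(x,c)\bigr)
\]
vanishes exactly when $f_c$ has a cycle of exact period $m$ whose multiplier is a primitive $k$-th root of unity. Its degree is $\varphi(k)(1-1/d)\sum_{n\mid m}\mu(m/n)d^n$, which grows exponentially with $m$. Morton and Vivaldi \cite{MV95} introduced these polynomials, together with a factor $\Delta_{m,m}$ for the multiplier $1$.

\begin{conj}[\cite{MV95}]\label{conj}
All delta factors of the family $z^2+c$ are irreducible over $\Q$.
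\end{conj}

Periods $1$ and $2$ are treated in \cite{MV95}. Koizumi, Murakami, Sano and Takehira \cite{KMST24} settled period $3$. They also gave a criterion by reduction modulo a prime, which yields infinitely many irreducible delta factors of periods $4$, $5$ and $6$. For a fixed period and $k\to\infty$, the question belongs to the cyclotomic Hilbert irreducibility theory of Dvornicich and Zannier \cite{DZ07}, where the threshold for $k$ depends on the period. None of these methods applies when $k$ is fixed and $m\to\infty$.

Our first main theorem reaches this range for most families $g(z)+c$ of degree at least $3$.

\begin{dfn}
A prime $p\nmid2d$ is a \emph{Morse prime} for $g$ if there is $b\in\Qbar_p$ with $|b|>1$ such that $G(z)=b^{-d}g(bz)$ has integral coefficients and its reduction $\overline G$ has $d-1$ distinct critical values.
\end{dfn}

Let $\zeta_k$ be a primitive $k$-th root of unity, and let $o_p(k)$ be the odd part of $[\Q_p(\zeta_k):\Q_p]$. If $p\nmid k$, this is the odd part of the order of $p$ modulo $k$.

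\begin{thm}\label{thm:main}
Let $g\in\Q[z]$ be monic of degree $d\ge3$, and let $p$ be a Morse prime for $g$. There is a constant $N=N(g,p)$ such that the delta factor $\Delta_{mk,m}$ of $g(z)+c$ is irreducible over $\Q$ whenever $m\ge N$ and $o_p(k)\ge N$.
\end{thm}

The hypotheses on $g$ and on $k$ are almost always satisfied.

\begin{cor}\label{cor:main}
Let $d\ge3$ and $g=z^d+a_{d-1}z^{d-1}+\dots+a_1z\in\Q[z]$. Suppose that some prime $p\nmid d(d-1)$ divides the denominator of $a_1$ and of no other coefficient. Then there are a constant $N$ and a set $\mathcal K$ of positive integers of density one such that $\Delta_{mk,m}$ is irreducible over $\Q$ for all $m\ge N$ and all $k\in\mathcal K$.

The hypothesis holds for $z^3+az$ with any $a\in\Q\setminus\Z[1/6]$. It holds for $100\%$ of the tuples $(a_1,\dots,a_{d-1})$, ordered by the largest height of an entry.
\end{cor}

Our second main theorem uses the same method at the prime $2$ and gives cases of Conjecture~\ref{conj} in infinitely many periods.

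\begin{thm}\label{thm:quadratic}
There is an absolute constant $N$ with the following property. Let $m\ge2$ and $k\ge4$ be powers of $2$, and let $\Delta_{mk,m}$ be the delta factor of $z^2+c$.
\begin{enumerate}
\item If $k\ge Nm$, then $\Delta_{mk,m}$ is irreducible over $\Q$.
\item In every case, $\Delta_{mk,m}$ has an irreducible factor of degree at least $(1-2^{4-k/N})\deg\Delta_{mk,m}$.
\end{enumerate}
\end{thm}

\begin{rem}
We do not prove Conjecture~\ref{conj} in full. The proof of Theorem~\ref{thm:main} uses a $p$-adic expansion rate proportional to $d-2$, so it does not apply to $z^2+c$. Neither theorem covers $k=1$ or $k=2$.
\end{rem}

The idea is as follows. A factorization of $\Delta_{mk,m}$ gives a divisor of degree zero on the dynatomic curve. At every place we surround its points by discs on which the multiplier is univalent. Small discs always exist, and they cost $O(m)$ per point in the self-intersection number. At a Morse prime, most conjugates of any given point have a disc of exponentially large radius, and this disc contains many conjugates of that point. The self-intersection number becomes positive, which the Hodge index theorem forbids.

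The use of the Hodge index theorem with Green functions of discs to prove connectedness is due to Bost \cite{Bos99} and Bost--Chambert-Loir \cite{BCL09}. Our estimate for the distribution of a cycle is a finite version of the energy method of \cite{BR10,FRL06}, combined with a Vandermonde bound of the kind used by Benedetto \cite{Ben07}.

\subsection*{Organization of this paper}
Section~\ref{sec:prelim} collects what we need about dynatomic curves and arithmetic intersection numbers. In Section~\ref{sec:distribution}, we locate a parabolic cycle at a Morse prime and construct the large discs. In Section~\ref{sec:irred}, we show that the dynatomic curves of large period are geometrically irreducible, and we prove Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Section~\ref{sec:quadratic} contains the proof of Theorem~\ref{thm:quadratic} and is independent of Sections~\ref{sec:distribution} and~\ref{sec:irred}.

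\section{Preliminaries}\label{sec:prelim}

We write $D(a,r)$ for the open disc of radius $r$ about $a$, and $t^+=\max\{t,0\}$. For a place $v$ of a number field $L$ above a place $q$ of $\Q$, the absolute value $|\cdot|_v$ extends the usual one on $\Q_q$. The \emph{weight} of $v$ is $n_v=[L_v:\Q_q]/[L:\Q]$. Thus $\sum_{v\mid q}n_v=1$, and $\sum_vn_v\log|a|_v=0$ for $a\in L^\times$.

\subsection{Basic facts on dynatomic curves}\label{subsec:dyn}

Let $Y_m$ be the plane curve $\Phi_m^*(z,c)=0$, and let $x=x_m$ be the function $(f_c^{\circ m})'(z)$. A point of $Y_m$ either has exact period $m$, or has exact period $n<m$ with $x_n$ a primitive $(m/n)$-th root of unity \cite[Theorem 4.5]{Sil07}. The curve is smooth where $x\ne1$.

Let $J$ be the Jacobian determinant of $(f_c^{\circ m}(z)-z,\,x)$ with respect to $(c,z)$. We call $P\in Y_m$ \emph{transversal} if $J(P)\neq0$. This means that the curve $f_c^{\circ m}(z)=z$ is smooth at $P$ and that $x$ is unramified there.

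We recall the expansions at $c=\infty$; compare \cite{Mor96}. Put $c=-\tau^d$ and $z_i=\tau y_i$. The equations $z_{i+1}=f_c(z_i)$, for $i\in\Z/m\Z$, reduce to $y_i^d=1$ at $\tau=\infty$. By Hensel's lemma, the roots of $f_c^{\circ m}(z)-z$ are series $z_\omega=\omega_0\tau+O(1)\in\Qbar((1/\tau))$. They are indexed by the words $\omega=(\omega_0,\dots,\omega_{m-1})$ in the $d$-th roots of unity, and $f_c$ acts by the cyclic shift. If $\omega_0=\omega_0'$, then applying $f_c$ raises the degree of $z_\omega-z_{\omega'}$ by $d-1$. Hence
\begin{equation}\label{eq:infty}
\deg_\tau(z_\omega-z_{\omega'})=1-(d-1)\,n(\omega,\omega')\quad(\omega\ne\omega'),\qquad \deg_\tau x(z_\omega)=m(d-1),
\end{equation}
where $n(\omega,\omega')$ is the length of the longest common prefix. In particular, $Y_m$ is reduced and $x$ is nonconstant on each of its components.

For $k\ge2$, let $\Omega_{m,k}$ be the finite set of points of $Y_m(\Qbar)$ at which $x$ is a primitive $k$-th root of unity. These points have exact period $m$.

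\begin{lem}\label{lem:criterion}
Suppose that every point of $\Omega_{m,k}$ is transversal, that the points of $\Omega_{m,k}$ with the same $c$ form a single cycle, and that $\Gal(\Qbar/\Q)$ is transitive on $\Omega_{m,k}$. Then $\Delta_{mk,m}$ is irreducible over $\Q$.
\end{lem}

\begin{proof}
Up to sign, $\Delta_{mk,m}^m$ is the norm of $\cyc_k(x)$ from $Y_m$ to the $c$-line. By the first two assumptions, $\cyc_k(x)$ has exactly $m$ zeros above each root, all simple. So $\Delta_{mk,m}$ is separable, and its roots are conjugate by the third assumption.
\end{proof}

\begin{lem}\label{lem:bounded}
There are constants $B_q\ge1$, depending only on $g$ and equal to $1$ for almost all $q$, with the following property. If the multiplier of a cycle of $f_c$ is a root of unity, then $c$ and the points of the cycle have absolute value at most $B_q$ at every place above $q$.
\end{lem}

\begin{proof}
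Let $\rho$ be the largest absolute value on the cycle. Any two of its points satisfy $|g(z)-g(z')|\le2\rho$. If $\rho$ is large, this forces $|z|\ge\rho/2$ and $|g'(z)|>1$ on the whole cycle, which is impossible. If $q\nmid d$ is finite and $g$ is $q$-integral, the ultrametric inequality gives the same contradiction for every $\rho>1$. Finally, $c=f_c(z)-g(z)$.
\end{proof}

\subsection{Discs and the Hodge index theorem}\label{subsec:hodge}

Let $X$ be a smooth projective geometrically connected curve over a number field $L$. Let $x\in L(X)$ be nonconstant, and let $P\in X(L)$ be a point where $x$ is finite and unramified. Suppose that $x$ has a $v$-adic analytic inverse on $D(x(P),r)$ which sends $x(P)$ to $P$. We call its image the \emph{disc of radius $r$ about $P$}. It is a connected component of $x^{-1}(D(x(P),r))$. By the identity principle, discs about distinct points of one fibre of $x$ are disjoint.

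For dynatomic curves, we can always find discs that are not too small. The next lemma allows any polynomial family $f_t(z)\in\Q[t,z]$, with $x$ and $J$ defined as above.

\begin{lem}\label{lem:small}
Fix $f_t(z)$ and constants $B_q\geq1$, almost all equal to $1$. There is a constant $C$ with the following property. Let $P=(t,z)\in L^2$ be a transversal point of period $m$, and suppose that $t$ and the orbit of $z$ are bounded by $B_q$ at all places above $q$, for every $q$. Then there are discs about $P$ of radii $r_v(P)\le1$, almost all equal to $1$, such that
\[
\sum_vn_v\log r_v(P)\ge-Cm.
\]
For finite $v$, the radius lies in $|\overline{L_v}^\times|$, and $|t'-t|_v<1$ and $|z'-z|_v<1$ on the disc.
\end{lem}

\begin{proof}
Put $\Psi=(f_t^{\circ m}(z)-z,\,x-x(P))$. The derivatives of $f_t(z)$ are bounded within distance $1$ of the orbit. Induction along the orbit therefore gives constants $C_q\ge1$, almost all equal to $1$, such that both components of $\Psi$ are bounded by $C_q^m$ on the closed bidisc of radius $C_q^{-m}$ about $P$. For finite $q$, we take $C_q$ to be a power of $q$.

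After rescaling, $\Psi$ is a self-map of the unit bidisc that fixes $0$. Its Jacobian $J_0$ at $0$ satisfies $|J_0|_v=|J(P)|_vC_q^{-4m}$. By the contraction principle, such a map has an analytic inverse on the open bidisc of radius $c_q|J_0|_v^2\leq 1$, with values in the open unit bidisc. Here $c_q=1$ for finite $q$, and $c_\infty>0$ is an absolute constant. Restricting the inverse to the second coordinate axis gives a disc of radius $r_v(P)=c_q|J(P)|_v^2C_q^{-8m}$. The product formula for $J(P)$ finishes the proof.
\end{proof}

Return to a general curve $X$. Choose at every place $v$ a disc $U_{P,v}$ about $P$ of radius $r_{P,v}$. We require that $r_{P,v}\in|\overline{L_v}^\times|$ for finite $v$, and that $r_{P,v}=1$ for almost all $v$. Define
\[
\lambda_{P,v}=\log\frac{r_{P,v}}{|x-x(P)|_v}\quad\text{on }U_{P,v},\qquad\lambda_{P,v}=0\quad\text{elsewhere}.
\]
This is a Green function for $P$. Its curvature is a probability measure on the boundary of $U_{P,v}$, taken in the Berkovich curve when $v$ is finite. At finite places $\lambda_{P,v}$ comes from a model; compare \cite[Section 5]{BCL09}. For almost all $v$, the disc is the residue class of $P$ on a fixed smooth model. Hence $\widehat P=(P,(\lambda_{P,v})_v)$ is an integrable adelic divisor. We divide all intersection numbers by $[L:\Q]$.

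\begin{thm}[{Faltings, Hriljac; see \cite[Theorem 1.3]{YZ17}}]\label{thm:hodge}
If $\widehat D$ is an integrable adelic $\Q$-divisor of degree zero on $X$, then $\widehat D^2\le0$.
\end{thm}

\begin{lem}\label{lem:pairing}
We have $\widehat P^2=\sum_vn_v\log r_{P,v}$. If $P\ne Q$, and $U_{P,v}$ and $U_{Q,v}$ are equal or disjoint for each $v$, then $\widehat P\cdot\widehat Q=\sum_vn_v\lambda_{Q,v}(P)$.
\end{lem}

\begin{proof}
We use the induction formula of \cite{CLT09}. For adelic divisors $\widehat D=(D,(\lambda_v))$ and $\widehat E$, it reads
\begin{equation}\label{eq:induction}
\widehat D\cdot\widehat E=h_{\widehat E}(D)+\sum_vn_v\int\lambda_v\,c_1(\widehat E)_v.
\end{equation}
In both cases the integrals vanish, because $\lambda_{P,v}$ is zero on the boundaries of the discs. The height $h_{\widehat Q}(P)$ is the stated sum. We compute $h_{\widehat P}(P)$ with the section $1/(x-x(P))$ of $\calO(P)$, which has norm $1/r_{P,v}$ at $P$.
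\end{proof}

\section{Distribution of parabolic cycles at a Morse prime}\label{sec:distribution}

In this section, $d\ge3$ and $p$ is a Morse prime for $g$. Implied constants depend only on $g$ and $p$. We write $\calO$ for the valuation ring of $\mathbb C_p$ and set
\[
A=b^{d-1},\qquad\alpha=\log|A|,\qquad\kappa=\log|b|=\frac{\alpha}{d-1}\le\frac\alpha2.
\]
After $z$ and $c$ are rescaled by $b$, the family becomes $f_c(z)=AG(z)+c$.

\begin{lem}\label{lem:normal}
Suppose that a cycle of $f_c$ has a multiplier of absolute value $1$. Then the cycle lies in $\calO$, and $|c|\le|A|$. The polynomial $\overline G$ is constant on the reduction of the cycle. Its value there is the reduction of $-c/A$, and it is a critical value of $\overline G$.
\end{lem}

\begin{proof}
Let $m$ be the period and $\rho$ the largest absolute value on the cycle. Any two of its points satisfy $|G(z)-G(z')|\le\rho/|A|$. If $\rho>1$, then all of them have absolute value $\rho$, and the multiplier has absolute value $(|A|\rho^{d-1})^m>1$. Hence $\rho\le1$, and we use $G(z)=(f_c(z)-c)/A$. If no point of the cycle reduced to a critical point, the multiplier would have absolute value $|A|^m$.
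\end{proof}

Thus $c$ singles out one critical point $\gamma$ of $G$. We translate $z$ by $\gamma$ and $c$ by a constant, so that $G(z)=ez^2+\dots+z^d$ with $|e|=1$. We call these the \emph{normal coordinates}, and we write $f=f_c$. We have
\begin{equation}\label{eq:lip}
|f(z)-f(z')|\le|A|\max\{|z|,|z'|\}\,|z-z'|\qquad(z,z'\in\calO).
\end{equation}
Every point $z$ of the cycle reduces to a root of $\overline G$, and $0$ is the only multiple root. Taylor expansion at $z$ therefore gives
\begin{equation}\label{eq:similarity}
|f'(z)|=|A||z|,\qquad f\colon D(z,|z|)\xrightarrow{\ \sim\ }D(f(z),|A||z|^2).
\end{equation}
This isomorphism multiplies all distances by $|f'(z)|$.

We first show that a long cycle is well spread out unless its discriminant is very small. Put $\ell(z,z')=-\log|z-z'|$.

\begin{lem}\label{lem:energy}
Let $m$ be large. Let $Z$ be the union of one or two cycles of $f$ of exact period $m$, with multipliers of absolute value $1$. Put $M=\#Z$, and suppose that in normal coordinates
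\begin{equation}\label{eq:energy}
\sum_{z\ne z'\in Z}\ell(z,z')\le\kappa M^2+M^{5/4},
\end{equation}
where the sum is over ordered pairs. Then every $z\in Z$ satisfies
\[
\sum_{z'\in Z\setminus\{z\}}\ell(z,z')\le\kappa M+O(M^{11/12}),\qquad\max_{z'\in Z\setminus\{z\}}\ell(z,z')=O(M^{11/12}).
\]
\end{lem}

\begin{proof}
For $n\ge1$, put $\ell_n=\min\{\ell,n\alpha\}$ and $\kappa_n=\kappa(1-d^{-n})$. We claim that the matrix $Q_n=(\ell_n(z,z')-\kappa_n)_{z,z'\in Z}$ is positive semidefinite.

The kernel $\ell_n$ is positive semidefinite on $\calO$. Indeed, it is the integral over $0\le t\le n\alpha$ of the indicator function of the equivalence relation $|z-z'|\le\exp(-t)$. Write $\langle\ ,\ \rangle$ for the associated form on finitely supported measures.

Since $|c|\le|A|$, we have $f^{-1}(\calO)\subset\calO$. Suppose that $a$ and $f^{\circ n}(z)$ lie in $\calO$ and have different reductions. By \eqref{eq:lip}, every $y\in f^{-n}(a)$ satisfies $\ell(z,y)\le n\alpha$. The leading coefficient of $f^{\circ n}$ has absolute value $\exp(\kappa(d^n-1))$. So the mean of $\ell_n(z,y)$ over $y\in f^{-n}(a)$, counted with multiplicity, is exactly $\kappa_n$.

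Now choose $a_1,\dots,a_r\in\calO$ whose reductions differ from each other and from those of the points of $Z$. Let $\nu$ be the probability measure equidistributed on their $n$-th preimages, with multiplicity. The mean of $\ell_n(z,\cdot)$ against $\nu$ is $\kappa_n$ for each $z\in Z$, and $\langle\nu,\nu\rangle\le\kappa_n+n\alpha/r$. For a real measure $w$ on $Z$ of total mass $s$, we get
\[
0\le\langle w-s\nu,w-s\nu\rangle\le\langle w,w\rangle-s^2\kappa_n+s^2n\alpha/r.
\]
Letting $r\to\infty$ proves the claim.

Let $S_n\ge0$ be the sum of the entries of $Q_n$, and put $T_n=\sum_{z\ne z'}(\ell(z,z')-n\alpha)^+$. By \eqref{eq:energy},
\[
S_n+T_n\le M^{5/4}+Mn\alpha+\kappa M^2d^{-n}.
\]
Take $n_1=\lceil\log_dM\rceil$ and $n_2=\lceil M^{1/3}\rceil$. Then $T_{n_1}=O(M^{5/4})$ and $S_{n_2}=O(M^{4/3})$. By the Cauchy--Schwarz inequality, each row sum of $Q_{n_2}$ is at most $(n_2\alpha S_{n_2})^{1/2}=O(M^{5/6})$. Hence
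\begin{equation}\label{eq:head}
\sum_{z'\ne z}\ell_{n_2}(z,z')\le\kappa M+O(M^{5/6}).
\end{equation}

By \eqref{eq:lip}, applying $f$ lowers $\ell$ by at most $\alpha$. So for $0\le j\le n_2-n_1$ we have
\[
(\ell(z,z')-n_2\alpha)^+\le\bigl(\ell(f^{\circ j}(z),f^{\circ j}(z'))-n_1\alpha\bigr)^+.
\]
The points $f^{\circ j}(z)$ in this range are distinct, since $n_2<m$. Summing over $j$ and $z'$, we obtain
\begin{equation}\label{eq:tail}
\sum_{z'\ne z}(\ell(z,z')-n_2\alpha)^+\le\frac{T_{n_1}}{n_2-n_1}=O(M^{11/12}).
\end{equation}
Both assertions follow from \eqref{eq:head} and \eqref{eq:tail}.
\end{proof}

The product formula supplies the hypothesis \eqref{eq:energy} at most places.

\begin{lem}\label{lem:global}
Let $c\in L$. Let $Z\subset L$ be the union of one or two cycles of $f_c$ of exact period $m\ge2$, whose multipliers are roots of unity. Then the places $v\mid p$ at which \eqref{eq:energy} fails have total weight $O(m^{-1/4}\log m)$.
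\end{lem}

\begin{proof}
We use the original coordinates. Write each $i$ with $0\le i<M$ as $\sum_ji_jd^j$ in base $d$, and put $\pi_i(z)=\prod_jf_c^{\circ j}(z)^{i_j}$. This polynomial is monic of degree $i$. Hence
\[
V=\prod_{z\ne z'\in Z}(z-z')=\pm\det\bigl(\pi_i(z)\bigr)_{i,z}^2.
\]
By Lemma~\ref{lem:bounded}, the entries are bounded by $B_q^{(d-1)\lceil\log_dM\rceil}$ at places above $q$. So $\log|V|_v\le K_qM\log M$, with constants $K_q\geq 0$ that vanish for almost all $q$.

The numbers $K_qM\log M-\log|V|_v$ are nonnegative, and their weighted sum is $O(M\log M)$. Therefore the places $v\mid p$ with $-\log|V|_v>M^{5/4}$ have total weight $O(M^{-1/4}\log M)$. At any place above $p$, the left side of \eqref{eq:energy} equals $\kappa M(M-1)-\log|V|_v$.
\end{proof}

\begin{dfn}\label{dfn:good}
Let $P\in Y_m(L)$ have exact period $m\ge2$, and suppose that $x(P)$ is a root of unity. Let $v\mid p$. In normal coordinates, let $\eta$ be the least distance between two points of the cycle of $P$, and let $z_0$ be a point of the cycle nearest to $0$. We say that $v$ is \emph{good} for $P$ if
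\[
|z_0|\le\eta^2|A|^{-1-m/3}.
\]
\end{dfn}

Here $|z_0|$ is the distance from the cycle to the set of critical points. So goodness depends only on $v$, and it is preserved when $P$ is moved by the decomposition group of $v$.

\begin{prop}\label{prop:good}
There is a constant $N_1$ such that the following hold for $m\ge N_1$.
\begin{enumerate}
\item For every $P$ as in Definition~\ref{dfn:good}, the good places have total weight at least $3/4$.
\item No $f_c$ has two cycles of exact period $m$ whose multipliers are roots of unity.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By Lemma~\ref{lem:global}, it suffices to show that \eqref{eq:energy} implies goodness when $m$ is large. Let $z_0,\dots,z_{m-1}$ be the cycle. We have $\prod_j|A||z_j|=|x(P)|=1$ and $|z_0-z_j|\le|z_j|$. So Lemma~\ref{lem:energy} gives
\[
-\log|z_0|\ge\alpha m-\sum_{j\ne0}\ell(z_0,z_j)\ge(\alpha-\kappa)m-O(m^{11/12}),\qquad-\log\eta=O(m^{11/12}).
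\]
Since $\alpha-\kappa\ge\alpha/2$, the place is good.

(2) Such a parameter $c$ would be algebraic. Choose a place that is good for both cycles and at which their union satisfies \eqref{eq:energy}. The two cycles have the same normal coordinates, and each has a point within $|A|^{-m/3}$ of $0$. For large $m$, this contradicts the second assertion of Lemma~\ref{lem:energy}.
\end{proof}

We now work at a good place. Number the cycle so that $z_{j+1}=f(z_j)$, with indices modulo $m$. Since $|z_0|<\eta$, we have $|z_0|<\eta\le|z_j|$ for $j\ne0$. Put
\[
\Lambda(i,j)=\prod_{l=i}^j|f'(z_l)|,
\]
an empty product being $1$. Note that $\Lambda(1,m-1)^{-1}=|A||z_0|$.

\begin{lem}\label{lem:expansion}
For $1\le i\le j\le m-1$, we have $\Lambda(i,j)\ge\eta$ and $\Lambda(1,j)>1$.
\end{lem}

\begin{proof}
Let $\eta_l\le1$ be the distance from $z_l$ to the rest of the cycle. For $l\ne0$, we have $\eta_l\le|z_l-z_0|=|z_l|$. Applying \eqref{eq:lip} to $z_l$ and a nearest neighbour gives $\eta_{l+1}\le|f'(z_l)|\eta_l$. Hence $\Lambda(i,j)\ge\eta_{j+1}/\eta_i\ge\eta$.

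For the second inequality, suppose that $n\in[1,m-1]$ is minimal with $\Lambda(1,n)\le1$. Put $r_j=|z_n|/\Lambda(j,n-1)$ for $1\le j\le n$. We claim that $r_j\le|z_j|$ for all such $j$.

Otherwise, let $l$ be the largest index with $r_l>|z_l|$. Then $l<n$. By \eqref{eq:lip},
\[
|z_1-z_{l+1}|\le|f'(z_l)||z_l|<r_{l+1}.
\]
Repeated use of \eqref{eq:similarity} now gives $z_i\in D(z_{l+i},r_{l+i})$, and hence $|z_i|=|z_{l+i}|$, for $1\le i\le n-l$. Thus $\Lambda(1,n)=\Lambda(1,l)\Lambda(1,n-l)>1$ by the minimality of $n$. This contradiction proves the claim.

Let $B$ be the closed disc $|z|\le|z_n|$, which contains $z_0$. By \eqref{eq:lip}, $f$ has Lipschitz constant $|f'(z_n)|$ on $B$. It maps $B$ into the closed disc about $z_1$ of radius $|A||z_n|^2=\Lambda(1,n)r_1\le r_1$. By the claim, $f$ has Lipschitz constant $|f'(z_j)|$ on the closed disc of radius $r_j$ about $z_j$. Consequently $f^{\circ n}$ maps $B$ into itself with Lipschitz constant $\Lambda(1,n)\le1$.

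It follows that $|(f^{\circ n})'(z_{in})|\le1$ for all $i$. For $i=0$ the inequality is strict, because $|z_0|<|z_n|$. The product over $0\le i<m$ gives $|x(P)|^n<1$, which is false.
\end{proof}

Fix a finite extension $F$ of $\Q_p$ that contains $b$ and all critical points $\gamma$ of $G$, and whose residue field splits all the polynomials $\overline G-\overline G(\overline\gamma)$. The normal coordinates are defined over $F$. We use a place $v\mid p$ to regard $L$ as a subfield of $\Qbar_p$.

\begin{prop}\label{prop:large}
Suppose that $v$ is good for $P$, and put $R=|A|^{m/3}$.
\begin{enumerate}
\item The point $P$ is transversal, and there is a $v$-adic disc $U$ of radius $R$ about $P$.
\item Let $E/F$ be a finite Galois extension over which $P$ is defined. If $\sigma\in\Gal(E/F)$ has odd order, then $\sigma P\in U$.
\end{enumerate}
\end{prop}

\begin{proof}
The map $(c,z)\mapsto(c,f_c(z))$ is an automorphism of the curve $f_c^{\circ m}(z)=z$ that preserves $x$. So we may assume that $P=(c,z_0)$. Put $\rho=\eta^2/|A|$. Then $\rho\geq R|z_0|$.

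(1) For $|t|<\rho$ and $|c'-c|<\rho$, put $z_m'=t$. Define $z_j'\in D(z_j,|z_j|)$ by $f_{c'}(z_j')=z_{j+1}'$ for $j=m-1,\dots,1$. This is possible by \eqref{eq:similarity} and descending induction, which gives
\begin{equation}\label{eq:backward}
|z_j'-z_j|\le\max\Bigl\{\frac{|t-z_0|}{\Lambda(j,m-1)},\ \max_{j\le l\le m-1}\frac{|c'-c|}{\Lambda(j,l)}\Bigr\}.
\end{equation}
Indeed, by Lemma~\ref{lem:expansion} the right side is less than $\rho/\eta<\eta\le|z_j|$. The $z_j'$ are analytic in $(t,c')$, and they form a cycle exactly when
\[
c'=\Theta(t,c'),\qquad\text{where }\Theta(t,c')=z_1'-AG(t).
\]
The same induction shows that $\Theta$ is Lipschitz in $c'$ with constant $\max_l\Lambda(1,l)^{-1}<1$. Moreover,
\[
|\Theta(t,c)-c|<\max\{\rho|A||z_0|,\ |A|\rho^2\}\le\rho.
\]
So $\Theta(t,\cdot)$ has a unique fixed point $c'(t)\in D(c,\rho)$, and this point is analytic in $t$. We obtain a map $s\colon D(0,\rho)\to Y_m$ given by $s(t)=(c'(t),t)$, with $s(z_0)=P$. It satisfies
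\[
|x(s(t))|=|A||t|\Lambda(1,m-1)=|t|/|z_0|.
\]
Hence $x\circ s$ is an isomorphism from $D(0,\rho)$ onto $D(0,\rho/|z_0|)$. The latter contains $D(0,R)=D(x(P),R)$, and this gives $U$.

Finally,
\[
\frac{\partial f_c^{\circ m}}{\partial c}(z_0)=(f^{\circ(m-1)})'(z_1)\Bigl(1+\sum_{l=1}^{m-1}\frac1{(f^{\circ l})'(z_1)}\Bigr)\ne0
\]
by Lemma~\ref{lem:expansion}. So the curve is smooth at $P$. Since $x$ has a local inverse there, $P$ is transversal.

(2) Put $c'=\sigma c$ and $z_j'=\sigma z_j$, so that $|z_j'|=|z_j|$. We claim that
\begin{equation}\label{eq:odd}
|f(z_j')-f(z_j)|=|f'(z_j)||z_j'-z_j|\qquad(1\le j\le m-1).
\end{equation}
If $|z_j|=1$, then $z_j'$ and $z_j$ have the same reduction by the choice of $F$, and \eqref{eq:similarity} applies. If $|z_j|<1$, then
\[
f(z_j')-f(z_j)=A(z_j'-z_j)\bigl(e(z_j+z_j')+\varepsilon\bigr)\quad\text{with }|\varepsilon|\le|z_j|^2.
\]
So \eqref{eq:odd} holds unless $\sigma z_j/z_j$ reduces to $-1$. In that case $\sigma^nz_j/z_j$ reduces to $(-1)^n$ for all $n$. This is impossible, because $p$ and the order of $\sigma$ are odd.

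By \eqref{eq:odd}, the inequality \eqref{eq:backward} holds for these $z_j'$, with $t=z_0'$. We also have $c'-c=(z_1'-z_1)-A(G(z_0')-G(z_0))$. Therefore
\[
|c'-c|\le\max\Bigl\{|A||z_0|^2,\ |c'-c|\max_l\Lambda(1,l)^{-1}\Bigr\},
\]
which forces $|c'-c|\le|A||z_0|^2<\rho$. Now \eqref{eq:backward} shows that $z_j'\in D(z_j,|z_j|)$ for $j\neq0$. By uniqueness, $\sigma P=s(z_0')$. Since $|x(\sigma P)|=1<R$, this point lies in $U$.
\end{proof}

\section{Irreducibility of the delta factors of $g(z)+c$}\label{sec:irred}

We keep the assumptions of Section~\ref{sec:distribution}. To apply the Hodge index theorem, we need the dynatomic curve to be geometrically irreducible.

\begin{lem}\label{lem:smooth}
For all sufficiently large $m$, the curve $Y_m$ is smooth.
\end{lem}

\begin{proof}
We need only consider points $P$ with $x(P)=1$, and these are algebraic. If $P$ has exact period $m\ge N_1$, then it is transversal by Propositions~\ref{prop:good} and~\ref{prop:large}.

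Otherwise $P$ has exact period $n<m$, and $\zeta=x_n(P)$ has order $m/n$. We claim that $x_n$ is unramified at $P$ on $Y_n$ if $m$ is large. For $n\ge N_1$, this follows from the same two propositions. For $n<N_1$, the functions $x_n$ have finitely many ramification points in all, and each of them concerns at most one value of $m$.

The polynomial $(f_c^{\circ m}(z)-z)/(f_c^{\circ n}(z)-z)$ restricts to $1+x_n+\dots+x_n^{m/n-1}$ on $Y_n$. By the claim, this restriction has a simple zero at $P$. So the polynomial has nonzero differential at $P$, and so does its factor $\Phi_m^*$.
\end{proof}

\begin{prop}\label{prop:geom}
For all sufficiently large $m$, the curve $Y_m$ is geometrically irreducible.
\end{prop}

\begin{proof}
Let $\Phi'\in\Qbar[c][z]$ be a monic irreducible factor of $\Phi_m^*$, and write $f_c^{\circ m}(z)-z=\Phi'\Phi''$. Let $W$ be the set of words $\omega$ for which $z_\omega$ is a root of $\Phi'$, and put $s=\#W$. It suffices to show that $s>d^m/2$. Suppose not. We estimate $\Gamma=\deg_\tau\Res_z(\Phi',\Phi'')$ in two ways.

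For a word $B$ of length $j$, let $s_B$ be the number of elements of $W$ that begin with $B$. The number of pairs $\omega\in W$, $\omega'\notin W$ with $n(\omega,\omega')\ge j$ is $sd^{m-j}-\sum_{|B|=j}s_B^2$. Hence \eqref{eq:infty} gives
\[
\Gamma=(d-1)\sum_{j=1}^m\Bigl(\sum_{|B|=j}s_B^2-s^2d^{-j}\Bigr)+s(1-sd^{-m}).
\]
Each bracket is nonnegative by the Cauchy--Schwarz inequality. It is also at least $s(1-sd^{-j})$. Let $j_0\ge1$ be the number of $j\in[1,m]$ with $d^j\ge2s$. Then
\[
\Gamma\ge sj_0/2,\qquad 2s>d^{m-j_0}.
\]

By Lemma~\ref{lem:smooth}, the components of $Y_m$ are disjoint, so $\Res_z(\Phi',\Phi_m^*/\Phi')$ is constant. Therefore
\[
\Gamma\le\sum_{n\mid m,\ n<m}\deg_\tau\Res_z\bigl(\Phi',f_c^{\circ n}(z)-z\bigr).
\]
Each term is at most $s$, because $\deg_\tau(f_c^{\circ n}(z_\omega)-z_\omega)\le1$. Each term is also at most $md^{n+1}$. Indeed, $\Phi'$ divides $(f_c^{\circ m}(z)-z)/(f_c^{\circ n}(z)-z)$, whose value at a root of $f_c^{\circ n}(z)-z$ has degree $(m-n)(d-1)$ in $\tau$. There are at most $2\sqrt m$ terms, so
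\[
sj_0/2\le2\sqrt m\,\min\{s,\ md^{1+m/2}\}.
\]
This gives $j_0\le4\sqrt m$, and then $d^{m-4\sqrt m}<2s\le8m^{3/2}d^{1+m/2}$. The last inequality fails for large $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $m$ be large, let $k\ge2$, and put $\Omega=\Omega_{m,k}$. By Propositions~\ref{prop:good} and~\ref{prop:large}, the first two assumptions of Lemma~\ref{lem:criterion} hold. It remains to prove transitivity. Let $L$ be a Galois number field over which all points of $\Omega$ are defined. Let $X$ be the smooth projective model of $Y_m$ over $L$. It is geometrically connected by Proposition~\ref{prop:geom}.

Suppose that $\Sigma$ is a nonempty proper Galois-stable subset of $\Omega$. Put $\theta=\#\Sigma/\#\Omega$, and let $w_P=1-\theta$ for $P\in\Sigma$ and $w_P=-\theta$ for $P\in\Omega\setminus\Sigma$. The Galois group is transitive on the primitive $k$-th roots of unity, so the $w_P$ have sum zero on each fibre of $x$.

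Let $H\subset(\Z/k\Z)^\times$ be the group of elements of odd order in $\Gal(F(\zeta_k)/F)$. Its order satisfies
\[
h=\#H\ge o_p(k)/[F:\Q_p].
\]
Put $S=\{\zeta_k^a\mid a\in H\}$ and $\Omega'=\Omega\cap x^{-1}(S)$. Then $D=\sum_{P\in\Omega'}w_PP$ has degree zero.

We choose discs about the points $P\in\Omega'$. If $v$ is good for $P$, let $U_{P,v}$ be the disc of radius $R$ given by Proposition~\ref{prop:large}. At every other place, take the disc of radius $r_v(P)s_v(P)$. Here $r_v(P)$ comes from Lemmas~\ref{lem:bounded} and~\ref{lem:small}, and
\[
s_v(P)=\epsilon_v\prod_{\zeta\in S,\ \zeta\ne x(P)}\min\{1,|x(P)-\zeta|_v\},
\]
with $\epsilon_v=1/2$ at archimedean places and $\epsilon_v=1$ otherwise. The factor $s_v(P)$ makes these small discs pairwise disjoint. A difference of two roots of unity has logarithmic height at most $\log2$. Hence
\begin{equation}\label{eq:loss}
\sum_vn_v\log\bigl(r_v(P)s_v(P)\bigr)\ge-Cm-h\log2,
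\end{equation}
and every term of this sum is nonpositive.

Let $v$ be good for $P$. Each element of $H$ lifts to an element $\sigma$ of odd order in $\Gal(LF/F)$, and $\sigma P\in U_{P,v}$ by Proposition~\ref{prop:large}(2). Since $x$ is injective on $U_{P,v}$, this disc contains exactly $h$ points of $\Omega'$, all of the form $\sigma P$. Each such point $Q$ has $w_Q=w_P$, the place $v$ is good for $Q$, and $U_{Q,v}=U_{P,v}$. For $Q\neq P$, we also have
\[
\lambda_{Q,v}(P)=\log\frac{R}{|x(P)-x(Q)|_v}\ge\log R.
\]
The disc about any other point of $\Omega'$ is disjoint from $U_{P,v}$, because $U_{P,v}$ is a connected component of $\{|x|_v<R\}$.

We can therefore apply Lemma~\ref{lem:pairing} to $\widehat D=\sum_{P\in\Omega'}w_P\widehat P$. Using Proposition~\ref{prop:good}(1), the equality $\log R=\alpha m/3$, and \eqref{eq:loss}, we obtain
\[
\widehat D^2\ge\sum_{P\in\Omega'}w_P^2\Bigl(\frac{\alpha}{4}hm-Cm-h\log2\Bigr).
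\]
The right side is positive as soon as $h>8C/\alpha$ and $m>8(\log2)/\alpha$. This contradicts Theorem~\ref{thm:hodge}. The constants $C$, $\alpha$ and $[F:\Q_p]$ depend only on $g$ and $p$, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Choose $b$ with $b^{d-1}=a_1$. Then $\overline G=z^d+z$. Its critical points are the $d-1$ distinct roots $\xi$ of $d\xi^{d-1}=-1$, and the critical values $(1-1/d)\xi$ are distinct. So $p$ is a Morse prime.

Let $N$ be as in Theorem~\ref{thm:main}, and put $\mathcal K=\{k\mid o_p(k)\ge N\}$. This set is closed under taking multiples. Fix an odd prime $q\ge N$. Then $\mathcal K$ contains every prime $l\equiv1\pmod q$ modulo which $p$ is not a $q$-th power. Such primes have positive density by Chebotarev's theorem, and almost every integer is divisible by one of them.

Finally, the proportion of rational numbers of bounded height whose denominator is divisible by $p$ tends to $1/(p+1)$. These conditions are asymptotically independent for finitely many primes. Hence the tuples that fail the hypothesis have upper density at most
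\[
\prod_{p\nmid d(d-1)}\Bigl(1-\frac1{p+1}\Bigl(\frac p{p+1}\Bigr)^{d-2}\Bigr)=0.\qedhere
\]
\end{proof}

\section{The quadratic family}\label{sec:quadratic}

Throughout this section, $m\ge2$ and $k\ge4$ are powers of $2$, and $\varphi=\varphi(k)=k/2$. We use the following known facts about $z^2+c$; see \cite{MV95} and \cite[Sections 1 and 2]{KMST24}. Each map has at most one parabolic cycle. The polynomial $\Delta_{mk,m}$ is separable of degree $\varphi\cdot(2^{m-1}-2^{m/2-1})$. For each of its roots, $4c$ is an algebraic integer. The curve $Y_m$ is geometrically irreducible \cite{Bou92,Mor96}.

Put $u^2=1-4c$. Then $z^2+c$ is conjugate to
\[
f_u(z)=z+\psi(z),\qquad\psi(z)=z(z+u).
\]
Let $\Phi\in\Z[u,z]$ be the $m$-th dynatomic polynomial of $f_u$. It satisfies $\Phi(u,0)=(1+u)^{m/2}+1$. At $u=0$, the only parabolic cycle is the fixed point $0$, and this is not a root of $\Phi$. Thus $Y_m$ is unramified above $c=1/4$, and its double cover $\Phi=0$ is geometrically irreducible. Let $X$ be the smooth projective model of this cover.

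Let $\Omega$ be the set of points of the curve $\Phi=0$ at which $x$ is a primitive $k$-th root of unity. Above each root of $\Delta_{mk,m}$ there are exactly $2m$ of them, so
\begin{equation}\label{eq:count}
\#\Omega=m\varphi\cdot(2^m-2^{m/2}).
\end{equation}
These points are transversal, since $\Delta_{mk,m}$ is separable and $u\ne0$. Their coordinates are algebraic integers, and they are bounded at the archimedean places by Lemma~\ref{lem:bounded}. So Lemma~\ref{lem:small} applies, with an absolute constant $C$.

Modulo $2$, the polynomial $\psi$ is additive; it defines the Carlitz module \cite{Hay74}. Hence $f_u^{\circ n}(z)-z\equiv\psi^{\circ n}(z)\pmod2$ when $n$ is a power of $2$. Put
\[
E_s=u+\psi^{\circ(s-1)}(z),\qquad\text{so that}\quad\psi^{\circ s}(z)=\psi^{\circ(s-1)}(z)E_s.
\]
We obtain
\begin{equation}\label{eq:model}
\Phi=\prod_{m/2<s\le m}E_s+2U,\qquad U\in\Z[u,z],\qquad U(0,0)=1,
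\end{equation}
and $x\equiv1+u^m\pmod2$. From now on, the indices $s$ and $s'$ lie in $(m/2,m]$.

Let $\mathcal X$ be the normalization in $X$ of the projective $u$-line over $\Z$. Let $X_s$ be the closure of the curve $2=E_s=0$ in $\mathcal X$, and let $o$ be the point $2=u=z=0$.

\begin{lem}\label{lem:model}
The scheme $\mathcal X$ is regular along its fibre above $2$. This fibre is $\sum_sX_s$, and $E_s$ is a local equation of $X_s$ at $o$. Moreover,
\[
-X_s^2\le(m-s+1)2^{s-1}.
\]
\end{lem}

\begin{proof}
For $u\ne0$, the polynomial $\psi^{\circ m}$ is separable modulo $2$. Near $u=\infty$, put $z_i=(1+u)y_i$. The equations of a cycle become $y_i^2+y_i=(1+u)^{-1}y_{i+1}$, and they define a finite scheme that is \'etale at $u=\infty$. So the fibre above $2$ is smooth away from $o$.

By \eqref{eq:model}, the local ring at $o$ is regular with parameters $u$ and $z$, and $2=-U^{-1}\prod_sE_s$ in this ring. If $s<s'$, then $E_{s'}=u$ on $X_s$. Since $E_s\equiv z^{2^{s-1}}\pmod u$, we have $X_s\cdot X_{s'}=2^{s-1}$. Therefore
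\[
-X_s^2=\sum_{s'\ne s}X_s\cdot X_{s'}=\sum_{s'<s}2^{s'-1}+(m-s)2^{s-1}\le(m-s+1)2^{s-1}.\qedhere
\]
\end{proof}

Fix an embedding $\Qbar\subset\Qbar_2$, and normalize the valuation by $\ord2=1$. Put $e_s=m\varphi\,2^{s-1}$.

\begin{lem}\label{lem:types}
Every $P\in\Omega$ reduces to $o$, and there is a unique $s$ with $\ord E_s(P)\ge3/4$. We call $s$ the \emph{type} of $P$. The points of type $s$, if there are any, form a single orbit of $\Gal(\Qbar_2/\Q_2)$, of size $e_s$. Moreover,
\begin{equation}\label{eq:total}
\sum_{P\in\Omega}\ord E_s(P)=e_s.
\end{equation}
\end{lem}

\begin{proof}
Let $P=(u,z)$. Since $\ord(x(P)-1)=1/\varphi<1$, we have $\ord u=1/(m\varphi)$. By \eqref{eq:model}, the point reduces to $o$, and $\sum_s\ord E_s(P)=1$.

The valuations of the $\psi^{\circ i}(z)$ increase strictly as long as they are finite, so at most one of them equals $\ord u$. If $\ord\psi^{\circ(s-1)}(z)\ne\ord u$, then $\ord E_s(P)\le\ord u$. Since $(m/2)\ord u\le1/4$, there is exactly one $s\in(m/2,m]$ with $\ord\psi^{\circ(s-1)}(z)=\ord u$. It satisfies $\ord E_s(P)\ge3/4$, and no other index does. Each of the first $s-1$ applications of $\psi$ doubles the valuation, so $\ord z=1/e_s$. Hence the size of the local Galois orbit of $P$ is a multiple of $e_s$.

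The left side of \eqref{eq:total} is the intersection number at $o$ of $X_s$ with the divisor of $\cyc_k(x)$. As $\cyc_k(x)\equiv u^{m\varphi}\pmod2$, this number is $m\varphi\,2^{s-1}$. In particular, there are at most $4e_s/3$ points of type $s$, so they form at most one orbit.
\end{proof}

Here the vertical divisors $X_s$ take the place of the large discs of Section~\ref{sec:distribution}.

\begin{prop}\label{prop:quadratic}
Let $\Sigma\subset\Omega$ be nonempty and stable under $\Gal(\Qbar/\Q)$, and suppose that $\theta=\#\Sigma/\#\Omega\le1/2$. Let $s$ be the largest type occurring in $\Sigma$. Then $\theta\le2^{s+1-m}$ and
\begin{equation}\label{eq:key}
m\varphi\log2\le32(m-s+1)\bigl(Cm+\log(2k)\bigr).
\end{equation}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:types}, the set $\Sigma$ contains all $e_s$ points of type $s$, and $\#\Sigma<2e_s$. The bound for $\theta$ follows from \eqref{eq:count}.

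Work over a Galois number field over which all points of $\Omega$ are defined. Put $w_P=1-\theta$ on $\Sigma$ and $w_P=-\theta$ on $\Omega\setminus\Sigma$. Take the discs of Lemma~\ref{lem:small}, and divide their radii by $k$ at the archimedean places and by $2$ at the places above $2$. The discs are then pairwise disjoint. The adelic divisor $\widehat D=\sum_Pw_P\widehat P$ has degree zero, and $\sum_Pw_P^2\le\#\Sigma$. So Lemma~\ref{lem:pairing} gives
\[
-\widehat D^2\le2e_s\bigl(Cm+\log(2k)\bigr).
\]

Let $\widehat V$ be the adelic divisor defined by $X_s$. By Lemma~\ref{lem:model},
\[
-\widehat V^2\le(m-s+1)2^{s-1}\log2.
\]
At a place $v\mid2$, its Green function equals $-\log|E_s|_v$ on the residue class of $o$, and this class contains all our discs. The function $E_s$ has no zero on them by \eqref{eq:model}. So the Green function is constant on each disc. Now \eqref{eq:induction}, the Galois invariance of $w$, and Lemma~\ref{lem:types} give
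\[
\widehat D\cdot\widehat V=\log2\sum_{P\in\Omega}w_P\ord E_s(P)\ge\Bigl(\frac34-\theta\Bigr)e_s\log2\ge\frac{e_s\log2}4.
\]
By Theorem~\ref{thm:hodge}, we have $(\widehat D+t\widehat V)^2\le0$ for all rational $t$. Hence $(\widehat D\cdot\widehat V)^2\le\widehat D^2\,\widehat V^2$. Substituting the three estimates yields \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
If the Galois group is transitive on $\Omega$, then the separable polynomial $\Delta_{mk,m}$ is irreducible. Otherwise there is a set $\Sigma$ as in Proposition~\ref{prop:quadratic}. Since $m-s+1\le m/2$, the inequality \eqref{eq:key} gives
\[
k\log2\le32\bigl(Cm+\log(2k)\bigr).
\]
So $k=O(m)$, which proves (1).

In the intransitive case we therefore have $\log(2k)=O(m)$. After enlarging $N$, we deduce from \eqref{eq:key} that $m-s+1\ge k/N$ for every such $\Sigma$. Thus every Galois-stable subset of $\Omega$ of proportion at most $1/2$ has proportion at most $2^{2-k/N}$.

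Assertion (2) is trivial for $k\le4N$, so assume that $2^{2-k/N}<1/4$. If all orbits had proportion at most $1/2$, then all would have proportion less than $1/4$. Some union of orbits would then have proportion between $1/4$ and $1/2$, which is impossible. Hence one orbit has proportion greater than $1/2$, and its complement has proportion at most $2^{2-k/N}$. The image of this orbit in the $c$-line is the set of roots of the required factor.
\end{proof}

\end{document}
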